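\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Logarithmic Sobolev Inequalities and Relaxation to Equilibrium for the One-Dimensional Focusing Non-Linear Schr\"odinger Equation, up to the Critical Mass}
\author{Claude}
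\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gibbs measures of the non-linear Schr\"odinger equation on a circle with a focusing nonlinearity of order $p$. For the generalized grand-canonical measure we prove a logarithmic Sobolev inequality, and exponential relaxation of the Hamiltonian flow with noise, for all $2<p<6$ and all exponents $r>(p+2)/(6-p)$ of the confining term. Below this exponent the measure does not exist. We then prove that the measure with a mass cutoff satisfies a logarithmic Sobolev inequality whenever it exists, including the case $p=6$ at the critical mass, and we obtain the same results at fixed mass. Such inequalities were known only for $p\le4$. For noise of covariance $(1-\Delta)^{-2s}$ we find the exact range of $s$. At the critical mass there is a spectral gap if and only if $s\le1/2$, and a logarithmic Sobolev inequality if and only if $s\le 1/4$.
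\end{abstract}

\section{Introduction}

The focusing non-linear Schr\"odinger equation (NLS) for a complex field $\phi$ on a circle $\T$ of circumference $L$ is generated by the Hamiltonian
\[
H(\phi)=\frac12\int_\T|\phi'|^2\dd x-W(\phi),\qquad W(\phi)=\frac\lambda p\int_\T|\phi|^p\dd x,
\]
where $p>2$ and $\lambda>0$. Since $H$ is unbounded below, a Gibbs measure can only be formed after restraining the conserved mass $N(\phi)=\|\phi\|_2^2$. Lebowitz, Rose and Speer \cite{LRS} imposed the condition $N\le n$. By their work and that of Bourgain \cite{B} and Oh, Sosoe and Tolomeo \cite{OST}, the resulting measure exists precisely when $p<6$, or when $p=6$ and $n$ is at most the mass of the soliton. One may also fix the mass, which gives the canonical ensemble \cite{OQ,CFL}, or add $\kappa N^r$ to $H$, which gives the generalized grand-canonical ensemble.

It is natural to ask how fast these equilibria are reached when the field is coupled to a heat bath. Lebowitz, Mounaix and Wang \cite{LMW} treated finitely many modes. Carlen, Fr\"ohlich and Lebowitz \cite{CFL} proved a spectral gap in the grand-canonical ensemble without truncation, for $p=4$, $r>9$ and noise of covariance $(m^2-\Delta)^{-2s}$ with $7/16<s<1/2$. They left the canonical ensemble open. With Wang \cite{CFLW} they later obtained a logarithmic Sobolev inequality, with a computable constant, for $p=4$ and $r>5$. For the measure with a mass cutoff and $p\le4$, this inequality is due to Blower, Brett and Doust \cite{BBD} and to Li, Li and Tolomeo \cite{LLT}, who supplied the treatment of the cutoff. The last three papers rely on convexity. It is shown in \cite{LLT} that for $4<p<6$ even the multiscale Bakry--\'Emery criterion, with the heat-kernel decomposition, is inapplicable, and the case $p>4$ is stated there as an open question.

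In this paper we answer that question in the whole range of existence, for the canonical measure as well. We also extend the theorem of \cite{CFL} to all $p<6$ and all $r>(p+2)/(6-p)$, which for $p=4$ means $r>3$. The critical mass requires the most work. There a soliton can contract at no cost in energy, and the restoring force is thermal: fluctuations spread over the circle hold back a small part of the mass that the soliton needs. This force is just strong enough to produce a gap.

Our method is to localize to fields of a given size, and to compare each piece with a reference measure whose mass parameter is adapted to that size. Several ingredients come from elsewhere. Combining a ground state transformation with an entropy inequality is a classical device; see \cite{AS,CFL}. Partitions of unity on Wiener space were used in \cite{A2}, and the removal of a defect by irreducibility follows \cite{A1}. Our vector fields play the part of the Lyapunov functions of \cite{CGWW}. The separate treatment of a neighborhood of the solitons follows \cite{OST}. The competition for mass between soliton and fluctuations also underlies the sharp tail asymptotics of Zhang, Zhao and Zong \cite{ZZZ}. We need only a rough lower bound of that kind, which we prove directly.

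\section{Formulation of the problems and results}

\subsection{The three Gibbs measures}

We use the real inner product $\langle\phi,\psi\rangle=\Re\int\overline\phi\psi\dd x$ and write $D$ for the associated gradient. Let $P_M$ be the projection onto the Fourier modes $|k|\le M$, and put
\[
A=-\Delta,\qquad G=(1+A)^{-1},\qquad |\phi|_a=\|G^{-a/2}\phi\|_2 .
\]
Thus $|\cdot|_a$ is the norm of $H^a$. \emph{Throughout, $\alpha=2/5$.} Then $H^\alpha\subset L^{10}$, and
\begin{equation}\label{sob}
\|\phi\|_q\le C\|\phi\|_2^{1-a}|\phi|_\alpha^{a},\qquad a=\frac{q-2}{2q\alpha},\quad 2\le q\le10,
\end{equation}
with the same $C$ for all circles of circumference at least $L$. Hence, for $2<p\le6$, the map $DW:H^\alpha\to L^2$ is $C^1$, and it and its derivative are bounded on bounded sets.

Fix $\beta,m>0$, and let $\mu_\beta$ be the centered Gaussian measure with covariance $\beta^{-1}(m^2+A)^{-1}$. It is carried by $H^\alpha$. Let $\nu_n$ be $\mu_\beta$ conditioned on $N=n$; it is described explicitly in Section 5.1. For $\kappa,r,n>0$, the grand-canonical, canonical and cutoff measures are the probability measures
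\[
\widetilde\gamma\propto e^{\beta W-\beta\kappa N^r}\mu_\beta,\qquad
\gamma_n\propto e^{\beta W}\nu_n,\qquad
\gamma_{\le n}\propto e^{\beta W}1_{\{N\le n\}}\mu_\beta .
\]
We say that such a measure \emph{exists} if the normalizing integral is finite.

\subsection{Stochastic perturbations and Dirichlet forms}

Let $\widetilde H=H+\frac12m^2N+\kappa N^r$, let $J\phi=-i\phi$, and let $\sigma=G^s$ with $s\ge0$. The evolution considered in \cite{CFL} is
\begin{equation}\label{sde}
{\rm d}\phi=\Big(J-\frac\beta2\sigma^2\Big)D\widetilde H(\phi)\dd t+\sigma\dd w ,
\end{equation}
where $w$ is a cylindrical Brownian motion on $L^2$. (Using $(m^2+A)^{-s}$ for $\sigma$ only changes constants.) For $\gamma=\widetilde\gamma$ or $\gamma_{\le n}$ put $\Gamma_s(f)=\|G^sDf\|_2^2$. For $\gamma=\gamma_n$ we use only the tangential part of the gradient,
\begin{equation}\label{tang}
\Gamma_s(f)(\phi)=\min_{\omega\in\R}\|G^s(Df(\phi)-\omega\phi)\|_2^2 .
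\end{equation}
In each case $\E_s(f)=\int\Gamma_s(f)\dd\gamma$. With $\Ent(g)=\int g\log(g/\!\int g\dd\gamma)\dd\gamma$, the Poincar\'e and logarithmic Sobolev inequalities read
\[
({\rm P}_s)\quad \Var(f)\le C\E_s(f),\qquad\qquad ({\rm LS}_s)\quad \Ent(f^2)\le C\E_s(f).
\]
They are required for all $f=F(P_M\phi)$ with $F\in C^1_b$, with $C$ independent of $M$ and $F$. Both become stronger as $s$ increases.

\begin{thm}\label{GC}
Let $2<p<6$, $\kappa>0$ and $r_p=(p+2)/(6-p)$. Suppose that $r>r_p$ and $\lambda>0$ is arbitrary, or that $r=r_p$ and $\lambda$ is sufficiently small. Then $\widetilde\gamma$ exists and satisfies $({\rm LS}_s)$ for $0\le s\le1/2$, while $({\rm P}_s)$ fails for $s>1/2$. If $r<r_p$, then $\widetilde\gamma$ does not exist for any $\lambda>0$.
\end{thm}

\begin{thm}\label{flow}
Let $r\ge r_p$ and $\lambda$ be as in the first part of Theorem \ref{GC}, and let $0\le s\le1/2$. For every initial law $h_0\widetilde\gamma$, equation \eqref{sde} has a unique mild solution with paths in $C([0,\infty);L^2)\cap L^{2r-2}_{\rm loc}([0,\infty);L^\infty)$. Its law at time $t$ has the form $h_t\widetilde\gamma$, and
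\begin{equation}\label{decay}
\Ent(h_t)\le e^{-ct}\Ent(h_0),\qquad \Var(h_t)\le e^{-ct}\Var(h_0),
\end{equation}
where $c>0$ does not depend on $h_0$.
\end{thm}

\begin{thm}\label{CAN}
Let $\gamma$ be either $\gamma_n$ or $\gamma_{\le n}$.
\begin{enumerate}
\item[(i)] If $2<p<6$, or if $p=6$ and $\lambda n^2<3\pi^2/4$, then $\gamma$ exists and satisfies $({\rm LS}_s)$ for $0\le s\le1/2$.
\item[(ii)] If $p=6$ and $\lambda n^2=3\pi^2/4$, then $\gamma$ exists and satisfies $({\rm P}_s)$ for $0\le s\le 1/2$. It satisfies $({\rm LS}_s)$ if and only if $s\le1/4$.
\end{enumerate}
In both cases $({\rm P}_s)$ fails for $s>1/2$.
\end{thm}

The inequality asked for in \cite{LLT} is $({\rm LS}_0)$ for $\gamma_{\le n}$, which therefore holds whenever that measure exists. In case (ii), $({\rm LS}_s)$ fails exactly when $\sigma^2$ is trace-class. Our proof does not assume the existence theorem of \cite{OST}. It reproves it, along with its fixed-mass version, which was proposed as a problem there.

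We do not obtain explicit constants, and we do not treat the borderline $r=r_p$ unless $\lambda$ is small. In the constrained ensembles our results concern the Dirichlet forms, to which a Hamiltonian drift makes no contribution; the non-reversible process is constructed only in the grand-canonical ensemble.

Section 3 contains general tools and an integrability estimate. Section 4 treats the grand-canonical ensemble, first in finite dimensions. Sections 5 and 6 treat the constrained ensembles. All the negative assertions are proved in Section 7.

\section{Localization and exponential integrability}

\subsection{General tools}

The following facts can be found in \cite{BGL}.
\begin{itemize}
\item (Bakry--\'Emery.) A probability measure on $\R^d$ with density proportional to $e^{-\langle x,B^{-1}x\rangle/2-U(x)}$, where $B>0$ and $U$ is convex with values in $(-\infty,\infty]$, satisfies $\Ent(f^2)\le2\int\langle Df,BDf\rangle$.
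\item The inequality $\Ent(f^2)\le C\int\Gamma(f)$ implies the Poincar\'e inequality. It also implies Herbst's bound $\gamma(F-\int F\ge t)\le e^{-t^2/C}$ when $\Gamma(F)\le1$.
\item (Holley--Stroock.) Both inequalities persist, with other constants, if the measure is multiplied by a density bounded above and away from zero.
\item (Rothaus.) $\Ent(f^2)\le\Ent((f-\int f)^2)+2\Var(f)$.
\end{itemize}

By a partition of unity we mean a locally finite family with $\sum\xi_i^2=1$. If at most $k$ of the $\xi_i$ are non-zero at any point, then for any measure
\begin{equation}\label{ims}
\Ent(f^2)\le\sum_i\Ent(\xi_i^2f^2)+\log k\int f^2,\qquad
\sum_i\Gamma(\xi_if)\le2\Gamma(f)+2f^2\sum_i\Gamma(\xi_i).
\end{equation}
For the first bound, normalize $\int f^2=1$ and use $-\sum\xi_i^2\log\xi_i^2\le\log k$ and $\int\xi_i^2f^2\le1$. We fix a smooth function $\chi$, supported in $[1/2,2]$, with $\sum_{j\ge0}\chi(2^{-j}x)^2=1$ for $x\ge1$.

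\begin{lm}\label{tight}
Consider a family of probability measures $\gamma$, with gradient forms $\E$ and functions $0\le\xi\le1$. Suppose that, with a common constant,
\begin{equation}\label{defect}
\int f^2\le C\E(f)+C\int\xi^2f^2,\qquad \Ent(\xi^2f^2)\le C\E(f)+C\int f^2 .
\end{equation}
Suppose also that the following holds along every sequence $(\gamma_k,\E_k)$ from the family:
\begin{itemize}
\item[{\rm (I)}] if $f_k$ has median zero and $\E_k(f_k)\to0$, then $\gamma_k(|f_k|>\eps)\to0$ for all $\eps>0$.
\end{itemize}
Then the Poincar\'e inequality holds with a common constant. If $\xi=1$, so does the logarithmic Sobolev inequality.
\end{lm}

\begin{proof}
Otherwise there are $f_k$ of median zero with $\int f_k^2=1$ and $\E_k(f_k)\to0$. The second bound in \eqref{defect} makes $\xi_k^2f_k^2$ uniformly integrable. By (I), $\int\xi_k^2f_k^2\to0$, which contradicts the first bound. The last claim follows from Rothaus's inequality.
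\end{proof}

\subsection{Integrability, uniformly in the mass parameter}

Here and in Section 4.1 we take $\beta=1$; this is achieved by rescaling $\phi$, $\lambda$ and $\kappa$. Let $r\ge r_p$, so that $r>p/2>1$. For $t\ge0$, let $\pi_t$ be the probability measure on the range of $P_M$ with density proportional to
\[
\exp\big(-\tfrac12\langle\phi,(A+m^2+t)\phi\rangle-\kappa N(\phi)^r\big).
\]
As a substitute for the energy we use
\[
\Phi=1+N^r+\|A^{\alpha/2}\phi\|_2^{2/\theta},\qquad \theta=\alpha+\frac{1-\alpha}r<1 .
\]
Clearly $|D\Phi|_{-1}\le C\Phi$. Put
\[
\delta=\frac{6-p}4-\frac{p+2}{4r}\in[0,1),
\]
which is positive exactly when $r>r_p$. Since $N\le\Phi^{1/r}$ and $|\phi|_\alpha^2\le2\Phi^\theta$, inequality \eqref{sob} gives $\|\phi\|_q^q\le C\Phi^{(q-2)/4+(q+2)/(4r)}$. With $q=p$ and $q=2p-2$ we get
\begin{equation}\label{Wbd}
W\le C\lambda\Phi^{1-\delta},\qquad \|DW\|_2^2\le C\lambda^2\Phi^{2-2\delta-1/r}.
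\end{equation}

\begin{lm}\label{tail}
We have $\pi_t(\Phi\ge E)\le Ce^{-cE}$, with $c,C>0$ independent of $t$ and $M$.
\end{lm}

\begin{proof}
By Jensen's inequality, the density of $\pi_t$ with respect to its Gaussian part is at most $Ce^{-\kappa N^r}$. It therefore suffices to bound, for $E\ge4$, the Gaussian probability that $\Phi\ge E$ and $N\le E^{1/r}/4$. On this event $\|A^{\alpha/2}\phi\|_2^2\ge E^\theta/2$.

Let $\Omega^2=E^{1-1/r}$, and let $a_k$ be the eigenvalues of $A$. The modes with $a_k\le\Omega^2$ contribute at most $\Omega^{2\alpha}N\le E^\theta/4$. Thus $Y=\sum_{a_k>\Omega^2}a_k^\alpha|\phi_k|^2$ satisfies $\Omega^{2-2\alpha}Y\ge E/4$. The Gaussian expectation of $\exp(\Omega^{2-2\alpha}Y/4)$ is at most
\[
\prod_{a_k>\Omega^2}\Big(1-\tfrac12(\Omega^2/a_k)^{1-\alpha}\Big)^{-1}\le e^{C\Omega}\le e^{C\sqrt E},
\]
because $2-2\alpha>1$. Markov's inequality completes the proof.
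\end{proof}

In particular, if $\delta>0$ or $\lambda$ is small, then
\begin{equation}\label{L2}
\sup_M\int e^{2W}\dd\pi_0<\infty .
\end{equation}

\section{The stochastic flow in the grand-canonical ensemble}

\subsection{The finite-dimensional model}

Let $\gamma_M$ be the probability measure proportional to $e^W\pi_0$, and put $\E(f)=\int|Df|_{-1}^2\dd\gamma_M$.

\begin{lm}\label{fd}
If $r>r_p$, or if $r=r_p$ and $\lambda$ is small, then $\Ent_{\gamma_M}(f^2)\le C\E(f)$ with $C$ independent of $M$.
\end{lm}

\begin{proof}
In this proof only the constants $C_\lambda$ depend on $\lambda$. Suppose first that $f$ is supported in $\{E/4\le\Phi\le E\}$ and that $\int f^2\dd\gamma_M=1$. We compare $\gamma_M$ with $\pi_t$, where
\[
t=\lambda E^{1-\delta-1/r}.
\]
We have $\gamma_M=e^S\pi_t$, with
\[
S=W+\frac t2N-c_t,\qquad c_t=\log\int e^W\dd\pi_0-\log\int e^{-tN/2}\dd\pi_0 .
\]
By \eqref{L2} and Jensen's inequality, $0\le c_t\le C_\lambda+Ct$. The operator $G_t=(A+m^2+t)^{-1}$ is bounded by both $CG$ and $1/t$. Hence \eqref{Wbd} gives, on the support of $f$,
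\[
|S|+\langle DS,G_tDS\rangle\le W+c_t+\frac2t\|DW\|_2^2+3tN\le C\lambda E^{1-\delta}+C_\lambda .
\]
Put $g=fe^{S/2}$, so that $\int g^2\dd\pi_t=1$. Jensen's inequality gives $\Ent_{\pi_t}(g^2)\ge-\log\pi_t(\Phi\ge E/4)$. Lemma \ref{tail} and the Bakry--\'Emery inequality for $\pi_t$ therefore yield
\[
cE-C\le\Ent_{\pi_t}(g^2)\le C\E(f)+C\lambda E^{1-\delta}+C_\lambda .
\]
If $\delta>0$ or $\lambda$ is small, it follows that $E\le C_\lambda(\E(f)+1)$. Consequently
\[
\Ent_{\gamma_M}(f^2)=\Ent_{\pi_t}(g^2)-\int Sf^2\dd\gamma_M\le C_\lambda(\E(f)+1).
\]

The functions $\chi(2^{-j}\Phi)$ have uniformly bounded gradients in $|\cdot|_{-1}$. By \eqref{ims}, the bounds \eqref{defect} hold with $\xi=1$ for every $f$. Property (I) holds because $\pi_0$ satisfies a Poincar\'e inequality, $\pi_0\le C_\lambda\gamma_M$, and ${\rm d}\gamma_M/{\rm d}\pi_0$ is bounded in $L^2(\pi_0)$, all uniformly in $M$. Now apply Lemma \ref{tight}.
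\end{proof}

We return to general $\beta$ and put $V=\kappa N^r-W$. By \eqref{L2}, the functions $e^{-\beta V\circ P_M}$ are bounded in $L^2(\mu_\beta)$, and they converge pointwise on $H^\alpha$. Thus $\widetilde\gamma$ exists, and it is the limit in total variation of the probability measures $\widehat\gamma_M\propto e^{-\beta V\circ P_M}\mu_\beta$. Since $P_M$ maps $\widehat\gamma_M$ to $\gamma_M$, Lemma \ref{fd} gives $({\rm LS}_{1/2})$ for $\widetilde\gamma$. This is the positive part of Theorem \ref{GC}.

\subsection{The infinite-dimensional equation}

\begin{proof}[Proof of Theorem \ref{flow}]
As in \cite{B}, the invariant measures of the truncated equations supply the a priori bounds. Let $B=J-\beta\sigma^2/2$, and let $U(t)=e^{tB(m^2+A)}$, a contraction semigroup on $L^2$. A mild solution is an adapted solution of
\begin{equation}\label{mild}
\phi(t)=U(t)\phi(0)+\int_0^tU(t-t')B\,DV(\phi(t'))\dd t'+\zeta(t),
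\end{equation}
where $\zeta(t)=\int_0^tU(t-t')\sigma\dd w(t')$. The modes $\zeta_k$ are rotating Ornstein--Uhlenbeck processes with variances $O(k^{-2})$ and rates $O(k^2)$. Hence $\EE\sup_{t\le T}|\zeta_k|^2=O(k^{-2}\log|k|)$, and $\zeta$ is continuous in $L^2$. With $K(\phi)=C(1+\|\phi\|_\infty)^{2r-2}$ we have
\begin{equation}\label{lip}
\|DV(\phi)-DV(\psi)\|_2\le(K(\phi)+K(\psi))\|\phi-\psi\|_2,\qquad |DV(\phi)|_\alpha\le K(\phi)|\phi|_\alpha .
\end{equation}
Pathwise uniqueness in the stated class follows from Gronwall's inequality.

Let $\phi_M$ solve \eqref{mild} with $P_M$ applied to the right side. This is a non-degenerate finite-dimensional diffusion, and it does not explode, since $\widetilde H$ is a Lyapunov function. Its Hamiltonian drift preserves $\gamma_M$. So $\gamma_M$ is invariant, and the density $h$ of $\phi_M(t)$ with respect to it obeys the usual dissipation inequalities
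\[
\frac{\rm d}{{\rm d}t}\Ent(h)\le-2\int\|\sigma D\sqrt h\|_2^2\dd\gamma_M,\qquad
\frac{\rm d}{{\rm d}t}\Var(h)\le-\int\|\sigma Dh\|_2^2\dd\gamma_M .
\]
By Lemma \ref{fd}, \eqref{decay} holds for $\phi_M$ with $c$ independent of $M$.

Suppose first that the initial law $\rho$ has a bounded density with respect to $\mu_\beta$ and is carried by a bounded subset of $H^\alpha$. Then $\rho\le C\widehat\gamma_M$, so the law of $\phi_M(t)$ is at most $C\gamma_M$. By \eqref{L2}, every moment of $\|\phi_M(t)\|_\infty$ and of $|\phi_M(t)|_\alpha$ is bounded uniformly in $M$ and $t$. For $M<M'$ and $P_M^\perp=1-P_M$, Gronwall's inequality bounds $\sup_{t\le T}\|\phi_M-\phi_{M'}\|_2$ by
\[
\Big(\|P_M^\perp\phi(0)\|_2+\sup_{t\le T}\|P_M^\perp\zeta\|_2+C\int_0^T\|P_M^\perp DV(\phi_{M'})\|_2\dd t\Big)\,
e^{C\int_0^T(K(\phi_M)+K(\phi_{M'}))\dd t}.
\]
By \eqref{lip}, the first factor tends to zero in probability as $M\to\infty$, and the second is tight. Thus $\phi_M$ converges in probability in $C([0,T];L^2)$. The limit lies in the stated class by Fatou's lemma, and it solves \eqref{mild} by \eqref{lip}.

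The relative entropy and the $\chi^2$-divergence of two measures decrease under $P_M$ and are jointly lower semicontinuous for weak convergence. Their values on $(\rho,\widehat\gamma_M)$ tend to those on $(\rho,\widetilde\gamma)$, by bounded convergence. Hence \eqref{decay} passes to the limit.

A general $\rho=h_0\widetilde\gamma$ is handled by conditioning on the increasing events $\{{\rm d}\rho/{\rm d}\mu_\beta\le k,\ |\phi|_\alpha\le k\}$. The corresponding solutions are consistent, by uniqueness. As $k\to\infty$, their laws converge in total variation and their initial entropies and variances converge. Lower semicontinuity again gives \eqref{decay}.
\end{proof}

\section{The canonical ensemble: estimates on a single scale}

\subsection{The measure on the sphere}

We treat the ball as a projection of a sphere. From now on, $\phi$ belongs to $L^2(\T)\oplus\C^j$ with $j=0$ or $1$. The extra coordinate $z$ contributes $|z|^2$ to $N$. It is annihilated by $A$, is kept by $P_M$, and does not enter $W$. Let $\Sp=\{\phi\in H^\alpha:N(\phi)=n\}$. Let $\nu^M$ be the probability measure on $\Sp\cap{\rm ran}\,P_M$ with density $\zeta_M^{-1}e^{-\beta\langle\phi,A\phi\rangle/2}$ with respect to surface measure.

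Write $\phi=\psi+aL^{-1/2}$, where $a\in\C$ is the zeroth Fourier coefficient. Recall that
\begin{equation}\label{arch}
\int_\C\delta(|a|^2-x)\dd^2a=\pi1_{\{x>0\}} .
\end{equation}
So, under $\nu^M$, the law of $\psi$ is proportional to $e^{-\beta\langle\psi,A\psi\rangle/2}1_{\{N(\psi)\le n\}}\dd\psi$, the phase of $a$ is uniform and independent of $\psi$, and $|a|^2=n-N(\psi)$. The Fourier series of a Brownian loop converges in $H^\alpha$ almost surely. Hence $\nu^M$ converges weakly on $\Sp$ to a measure $\nu$ with the same description.

For $j=0$, $\nu$ is the conditional measure $\nu_n$. For $j=1$, applying \eqref{arch} to $z$ shows that the projection of $\nu$ onto $L^2(\T)$ is proportional to $e^{\beta m^2N/2}1_{\{N\le n\}}\mu_\beta$. The bounded factor $e^{\beta m^2N/2}$ is irrelevant, by Holley--Stroock. It is therefore enough to prove the positive parts of Theorem \ref{CAN} for
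\[
\gamma=e^{\beta W}\nu,
\]
with the tangential gradient \eqref{tang}. We leave $\gamma$ unnormalized. It is finite on bounded subsets of $H^\alpha$, and the finiteness of $Z=\gamma(\Sp)$ will be proved in Section 6. Test functions will be functions $f$ that are $C^1$ near $\Sp$ in $H^\alpha$, with $f$ and $Df$ bounded on $\Sp$. Supports are taken in $\Sp$. When $\int f^2\dd\gamma=1$, we write $\EE$ for integration against $f^2\gamma$.

When $p=6$, we multiply $\phi$ by a constant so that $n=\sqrt3\,\pi/2$. This preserves $\lambda n^2$, so the range of interest becomes $0\le\lambda\le1$. \emph{The constants in this section are uniform in this range.} Now $n$ is the mass of the soliton
\[
Q(y)=3^{1/4}(\cosh2y)^{-1/2},\qquad -Q''+Q=Q^5,
\]
whose energy for $\lambda=1$ is zero. For $\tau\ge1$, multiply $\tau^{1/2}Q(\tau x)$ by a fixed smooth even cutoff, supported in $|x|<L/4$ and equal to $1$ near $0$, and normalize the product to have mass $n$. Call the result $q_\tau$, and set
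\[
\M=\{e^{i\theta}q_\tau(\cdot-x_0):\tau\ge1,\ x_0\in\T,\ \theta\in\R\}.
\]

\subsection{Rescaling and integration by parts}

For $R\ge1$, to work \emph{on scale $R$} means to use the variable $u(y)=R^{-1/2}\phi(y/R)$, with $z$ unchanged. This is a unitary change of variables. On scale $R$, the symbols $A$, $G$, $|\cdot|_a$, $W$ and $H$ refer to the circle of circumference $RL$ and to the coupling $\lambda_R=\lambda R^{(p-6)/2}$. The inverse temperature becomes
\[
b=\beta R^2 .
\]
The symbols $\Gamma_s$ and $\E_s$ keep their original meaning. We denote the original $H^1$ norm by $|\cdot|_*$, so that $|v|_1\le|v|_*\le R|v|_1$ on scale $R$. The form adapted to scale $R$ is
\[
\Gamma^R(f)=R^{-2}\min_\omega|Df-\omega u|_{-1}^2,\qquad \I_R(f)=\int\Gamma^R(f)\dd\gamma .
\]
In the original variables, $\Gamma^R$ is \eqref{tang} with $(R^2-\Delta)^{-1/2}$ in place of $G^s$. Therefore
\begin{equation}\label{comp}
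R^{-2}\Gamma_{1/2}\le\Gamma^R\le\Gamma_{1/2},\qquad R\,\Gamma^R\le\Gamma_{1/4}.
\end{equation}
On scale $R$ we have $\tr G^{1-\alpha}\le CR$. Hence a bounded operator $T:H^\alpha\to H^{2-\alpha}$ is trace-class on $H^\alpha$, and
\begin{equation}\label{trace}
|\tr T|\le CR\,\|T\|_{H^\alpha\to H^{2-\alpha}} .
\end{equation}
Also, if $u\in\Sp$ and $|u|_\alpha\le K_0$, then $|u|_{-1}\ge|u|_{\alpha-2}\ge c(K_0)>0$, by interpolation.

\begin{lm}\label{ibp}
Let $f$ have bounded support, with $\int f^2\dd\gamma=1$. Let $X$ be a $C^1$ map from an $H^\alpha$-neighborhood of the support into $H^{2-\alpha}$, bounded together with $DX$, such that $\langle X(u),u\rangle=0$. Then
\[
\big|\EE[b\langle X,DH\rangle-\tr DX]\big|^2\le4\min\big\{R^2\,\I_R(f)\,\EE|X|_1^2,\ \E_{1/2}(f)\,\EE|X|_*^2\big\}.
\]
\end{lm}

\begin{proof}
On the range of $P_M$, the field $P_MX$ is tangent to all spheres. Its surface divergence is therefore $\tr(P_MDX)$. Integrate by parts against $f^2e^{bW}\nu^M$, and note that $\langle P_MX,Au\rangle=\langle X,Au\rangle$ on this range. The resulting integrands converge uniformly to bounded continuous functions on $\Sp$. In the limit,
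\[
\EE[b\langle X,DH\rangle-\tr DX]=2\int f\langle Df,X\rangle\dd\gamma .
\]
Any multiple of $u$ may be subtracted from $Df$ here. Now use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A local entropy bound}

\begin{lm}\label{ent}
Work on scale $R$. Let $q=0$, or let $p=6$, $\lambda=1$ and $q=q_R$. If $f$ is supported in $\{|u|_\alpha\le K_0\}$, then
\begin{equation}\label{locent}
\Ent(f^2)\le C\I_R(f)+C\int\big(R+R^2|u-q|_\alpha^2\big)f^2\dd\gamma ,
\end{equation}
where $C$ depends on $K_0$ but not on $R$. In the second case we also have, for large $R$,
\begin{equation}\label{lower}
\gamma\big(|u-q_R|_\alpha\le CR^{-1/2}\big)\ge e^{-CR}.
\end{equation}
\end{lm}

\begin{proof}
By weak convergence it suffices to prove both bounds for $\gamma^M=e^{bW}\nu^M$, with $P_Mq$ in place of $q$, for all $M$ large depending on $R$. We omit $P_M$ from the notation.

We thicken the sphere by the map
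\[
(u,t)\mapsto v=(1+tG)u,\qquad u\in\Sp,\quad|t|\le1/2 .
\]
It is injective, because $\|(1+tG)^{-1}v\|_2$ is strictly decreasing in $t$. Its Jacobian is
\[
\mathcal J=n^{-1/2}\det(1+tG)\,\langle u,(1+tG)^{-1}Gu\rangle .
\]
The differential of its inverse is given by
\[
\dot t=\frac{\langle u,(1+tG)^{-1}\dot v\rangle}{\langle u,(1+tG)^{-1}Gu\rangle},\qquad
\dot u=(1+tG)^{-1}(\dot v-\dot t\,Gu).
\]
Thus $|\dot t|+|\dot u|_1\le C|\dot v|_1$ when $|u|_\alpha\le K_0$. Let $\mu^q$ be the Gaussian measure with mean $q$ and covariance $G/b$. For $F$ supported in this part of the chart, the Gaussian logarithmic Sobolev inequality gives
\begin{equation}\label{gauss}
\Ent_{\mu^q}(F^2)\le C\int\big(\Gamma^R(F)+R^{-2}|\partial_tF|^2\big)\dd\mu^q ,
\end{equation}
where $\Gamma^R$ acts on the variable $u$.

Since $|v-q|_1^2=|u-q|_1^2+2t\langle u-q,u\rangle+t^2\langle u,Gu\rangle$, we have $\gamma^M\otimes{\rm d}t=e^S\mu^q$ in the chart, with
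\begin{align*}
S&=b\,\Theta(u)+bt\langle u-q,u\rangle+\tfrac12bt^2\langle u,Gu\rangle-\log\mathcal J-c_M,\\
\Theta(u)&=W(u)-\langle u,(1+A)q\rangle+\tfrac12(n+|q|_1^2),\\
e^{c_M}&=\zeta_M\det\big(b(1+A)/2\pi\big)^{1/2}.
\end{align*}
By \eqref{arch}, $\zeta_M$ is at most a constant times the Gaussian integral over the non-zero modes. Hence
\[
e^{c_M}\le C(1+b)^2\prod_{k\ne0}\Big(1+\Big(\frac{RL}{2\pi k}\Big)^2\Big)\le e^{CR}.
\]
Next, for $|u|_\alpha\le K_0$,
\[
|\Theta(u)|+|D\Theta(u)|_{-1}^2\le C\big(|u-q|_\alpha^2+R^{-1}\big).
\]
For $q=0$ this holds because the left side is bounded and $|u|_\alpha^2\ge n$. For $q=q_R$ it follows from Taylor's formula, because $\Theta(q)=-H(q)$ and $D\Theta(q)=q^5-(1+A)q$ are $O(e^{-cR})$. Finally, $\log\mathcal J$ and its $t$-derivative are $O(R)$, since $\tr G\le CR$, and its $u$-gradient is bounded. Altogether,
\begin{equation}\label{Sbd}
\max(-S,0)+\Gamma^R(S)+R^{-2}|\partial_tS|^2\le C\big(R+R^2t^2+R^2|u-q|_\alpha^2\big).
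\end{equation}

Choose a smooth $g(t)$ supported in $|t|<\frac12R^{-1/2}$, with $\int g^2=1$ and $\int g'^2\le CR$. Then $\int g^2\log g^2\ge0$. For $F=f(u)g(t)e^{S/2}$ we get
\[
\Ent_{\gamma^M}(f^2)\le\Ent_{\mu^q}(F^2)-\iint Sf^2g^2\dd\gamma^M\dd t .
\]
Now \eqref{gauss} and \eqref{Sbd} give \eqref{locent}.

For \eqref{lower}, note that $\int|v-q|_\alpha^2\dd\mu^q\le b^{-1}\tr G^{1-\alpha}\le C/R$. So $|v-q|_\alpha\le CR^{-1/2}$ with $\mu^q$-probability at least $1/2$. For such $v$, the function $t\mapsto\|(1+tG)^{-1}v\|_2^2$ equals $n+O(R^{-1/2})$ at $t=0$ and has derivative at most $-c$. Hence $v$ lies in the chart, with $|t|+|u-q|_\alpha\le CR^{-1/2}$. There $S\ge-CR$ by \eqref{Sbd}, and \eqref{lower} follows.
\end{proof}

\subsection{Away from the solitons}

We measure the frequency of a field, in the original variables, by
\[
\varrho(\phi)=\big(1+\|A^{\alpha/2}\phi\|_2^2\big)^{1/(2\alpha)},
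\]
and put $\Sigma_R=\{\phi\in\Sp:R/2\le\varrho(\phi)\le2R\}$. On scale $R$, every $u\in\Sigma_R$ satisfies $|u|_\alpha\le C$, and also $\|A^{\alpha/2}u\|_2\ge c$ if $R\ge4$.

With $B=G^{2-\alpha}$, define an approximate Lagrange multiplier and the corresponding residual by
\[
\omega(u)=-\frac{\langle Bu,DH(u)\rangle}{\langle Bu,u\rangle},\qquad Y(u)=DH(u)+\omega(u)u\in H^{\alpha-2}.
\]
On $\Sigma_R$, both are bounded together with their derivatives, uniformly in $R$. The field $X=BY$ is orthogonal to $u$. It satisfies $\langle X,DH\rangle=|Y|_{\alpha-2}^2$ and $|X|_1\le|Y|_{\alpha-2}$. Lemma \ref{ibp} and \eqref{trace} show that, for normalized $f$ supported in $\Sigma_R$,
\begin{equation}\label{PS}
\EE|Y|_{\alpha-2}^2\le CR^{-1}+CR^{-2}\I_R(f).
\end{equation}
Thus a function with $\I_R(f)\ll R^2$ lives near critical points of $H$ on the sphere. Besides solitons, these include plane waves, for which $\omega<0$. The next lemma excludes them by using their instability in the direction of the constants.

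\begin{lm}\label{neg}
For each $\delta>0$ there are $c,R_0>0$ such that $\E_{1/2}(f)\ge cR^2\int f^2\dd\gamma$ whenever $R\ge R_0$ and $f$ is supported in $\Sigma_R\cap\{\omega\le-\delta\}$.
\end{lm}

\begin{proof}
Let $h(x)=x/(1+\beta\delta x^2/3)$. Considering $\beta\delta x^2\le3/2$ and $\beta\delta x^2\ge3/2$ separately, we find that $h'+\beta\delta xh\ge2/9$. Choose $\delta'>0$ with $\beta\delta'\sup|h|\le1/9$.

Suppose first that there is a constant function $e$, with $\|e\|_2=1$, such that $R|\langle e,DW\rangle|\le\delta'$ on the support of $f$. Put
\[
x=R\langle u,e\rangle,\qquad X=h(x)e-\frac{xh(x)}R\,\frac{Bu}{\langle Bu,u\rangle}.
\]
Then $\langle X,u\rangle=0$. The functions $h$, $xh$ and $(xh)'$ are bounded, and $|e|_*=1$. Hence $|X|_*\le C$, and \eqref{trace} gives $\tr DX=Rh'(x)+O(1)$. Since $Ae=0$,
\[
b\langle X,DH\rangle=\beta R\,h(x)\big(\omega x-R\langle e,DW\rangle\big).
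\]
It follows that $\tr DX-b\langle X,DH\rangle\ge R/9-C$ on the support of $f$. Lemma \ref{ibp} gives the claim.

In general, let $g(u)\in\C$ be $R$ times the zeroth Fourier coefficient of $DW(u)$. In the original variables,
\[
g=R^{-1}\lambda L^{-1/2}\int|\phi|^{p-2}\phi\dd x .
\]
On $\Sigma_R$ we have $\int|\phi|^4\dd x\le CR$. So the derivative of $g$ in a direction $v$ is at most $CR^{-1}\|v\|_\infty\int(1+|\phi|^4)\dd x\le C|v|_*$. Compose $g$ with a lattice partition of unity of $\C$ subordinate to discs of radius $\delta'$. This gives functions $\xi_i$ with $\sum\Gamma_{1/2}(\xi_i)\le C$. The first case applies to each $\xi_if$, with $e$ chosen orthogonal to the center of the disc. By \eqref{ims},
\[
cR^2\int f^2\dd\gamma\le2\E_{1/2}(f)+C\int f^2\dd\gamma ,
\]
and the last term is absorbed for large $R$.
\end{proof}

Let $\dist$ denote distance in the norm $|\cdot|_\alpha$ on scale $R$.

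\begin{lm}\label{away}
For each $\eta>0$ there are $c,R_0>0$ with the following property. Let $R\ge R_0$, and let $f$ be supported in $\Sigma_R$. If $p=6$, assume either that $\lambda\le1-\eta$, or that $\dist(u,\M)\ge\eta$ on the support of $f$. Then
\[
\E_{1/2}(f)\ge cR^2\int f^2\dd\gamma\qquad\text{and}\qquad \E_{1/2}(f)\ge c\Ent(f^2).
\]
\end{lm}

\begin{proof}
The second bound follows from the first and \eqref{locent} with $q=0$. If the first fails, there are $R_k\to\infty$ and normalized $f_k$ with $\E_{1/2}(f_k)=o(R_k^2)$; for $p=6$ the coupling may depend on $k$. Under $f_k^2\gamma$, the quantity $|Y|_{\alpha-2}$ tends to zero in probability, by \eqref{PS}. Apply Lemma \ref{neg} to $f_k$ times a cutoff in $\omega$. Since $\Gamma_{1/2}(\omega)\le C$, the probability that $\omega\le-2\delta$ tends to zero, for each $\delta>0$. After passing to a subsequence, we can therefore choose points $u_k$ in the supports such that
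\[
|Y(u_k)|_{\alpha-2}\to0,\qquad \omega_k=\omega(u_k)\to\omega_\infty\ge0,\qquad \lambda_{R_k}\to\lambda_\infty .
\]

Put
\[
v_k=u_k-GY(u_k)=G\big((1-\omega_k)u_k+DW(u_k)\big).
\]
Then $|u_k-v_k|_\alpha\to0$, the norms $|v_k|_2$ are bounded, and
\[
(A+\omega_k)v_k-DW(v_k)=(1-\omega_k)(u_k-v_k)+DW(u_k)-DW(v_k)\to0\quad\text{in }L^2 .
\]
By interpolation, the lower bound on $\|A^{\alpha/2}u_k\|_2$ implies $\|v_k'\|_2\ge c$. Pairing the last display with $v_k$, and using $\omega_\infty\ge0$, we get
\[
c^2\le\lambda_{R_k}\,n\,\|v_k\|_\infty^{p-2}+o(1).
\]
As $\|v_k\|_\infty$ is bounded, $\lambda_\infty>0$. Hence $p=6$, and $\|v_k\|_\infty$ stays away from zero.

Translate so that $|v_k|$ is maximal at $0$. A subsequence converges locally uniformly to a non-zero solution $v\in H^2(\R)$ of $-v''+\omega_\infty v=\lambda_\infty|v|^4v$. The conserved quantities $\Im(\overline vv')$ and $|v'|^2-\omega_\infty|v|^2+\lambda_\infty|v|^6/3$ vanish. So $v'(0)=0$ and $\omega_\infty=\lambda_\infty|v(0)|^4/3$, and uniqueness for the differential equation gives
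\[
v(y)=e^{i\theta}(\omega_\infty/\lambda_\infty)^{1/4}Q(\sqrt{\omega_\infty}\,y).
\]
Its mass is $n/\sqrt{\lambda_\infty}$, and by Fatou's lemma this is at most $n$. Hence $\lambda_\infty=1$, and no mass is lost in the limit. With $\tau_k=\sqrt{\omega_\infty}R_k$, it follows that $v_k-e^{i\theta}q_{\tau_k}\to0$ in $L^2$, and then in $H^\alpha$ by interpolation. Thus $\dist(u_k,\M)\to0$. This contradicts both alternatives in the hypothesis.
\end{proof}

\subsection{Near a soliton}

Let $p=6$, and work on scale $R$, with $R$ large. Put
\[
q=q_R,\qquad \Lambda q=\tfrac12q+yq',\qquad W_1(u)=\tfrac16\|u\|_6^6,\qquad \LL=1+A-D^2W_1(q).
\]
On the line, the corresponding operator acts on real and imaginary parts as $L_+=1-\partial^2-5Q^4$ and $L_-=1-\partial^2-Q^4$. Differentiating the soliton equation with respect to the scale gives $L_+\Lambda Q=-2Q$. We use the following results of Weinstein \cite{W}: $L_-$ is non-negative with kernel $\R Q$, the kernel of $L_+$ is $\R Q'$, and $L_+$ is non-negative on $Q^\perp$.

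A null vector $v$ of the form of $L_+$ on $Q^\perp$ satisfies $L_+v\in\R Q$, so it is a combination of $Q'$ and $\Lambda Q$. The form of $L_+\oplus L_-$ is therefore strictly positive on the orthogonal complement of $Q,Q',\Lambda Q,iQ$.

Let $\Pi$ be the orthogonal projection onto the complement of the mutually orthogonal vectors $q,q',\Lambda q,iq$. For large $R$,
\begin{equation}\label{coer}
\langle v,\LL v\rangle\ge c|v|_1^2\qquad\text{if }\Pi v=v .
\end{equation}
Indeed, a sequence of counterexamples with $|v_k|_1=1$ would have a local weak limit $v\in H^1(\R)$ that satisfies the four orthogonality conditions and $\langle v,D^2W_1(Q)v\rangle\ge1\ge|v|_1^2$. This is impossible.

Let $K=(\Pi\LL\Pi)^{-1}\Pi$. By \eqref{coer}, $0\le K\le CG$. The identity
\[
(1+A)K=\Pi+D^2W_1(q)K+(1-\Pi)\LL K
\]
shows that $K:H^{-\alpha}\to H^{2-\alpha}$ is bounded, uniformly in $R$. Since $\LL\le1+A$, the min-max principle gives at least $cR$ eigenvalues of $\Pi\LL\Pi$ in $(0,2]$. Hence
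\begin{equation}\label{trK}
\tr K\ge cR .
\end{equation}
This trace, which is proportional to the length of the rescaled circle, produces the thermal restoring force.

For $0<\eta<1$, let $\U_R$ be the set of $u=q+\eps\in\Sp$ such that
\[
|\eps|_\alpha\le\eta,\qquad |\langle\eps,q'\rangle|+|\langle\eps,\Lambda q\rangle|+|\langle\eps,iq\rangle|\le R^{-3/4}.
\]

\begin{lm}\label{near}
There are $\eta,R_0,C>0$ such that, for $R\ge R_0$, $0\le\lambda\le1$ and $f$ supported in $\U_R$,
\[
\int f^2\dd\gamma\le C\I_R(f).
\]
If $\lambda=1$, then also $\Ent(f^2)\le CR\,\I_R(f)$.
\end{lm}

\begin{proof}
Normalize $f$, and put $d=1-\lambda$ and $\I=\I_R(f)$. The constants below do not depend on $\eta$, provided that $R$ is large depending on $\eta$. Since $N(u)=N(q)$,
\begin{equation}\label{mass}
-2\langle q,\eps\rangle=\|\eps\|_2^2 .
\end{equation}
In particular $\|(1-\Pi)\eps\|_2\le C(R^{-3/4}+|\eps|_\alpha^2)$. Taylor's formula gives
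\begin{equation}\label{taylor}
Y_0:=DH(u)+u=\LL\eps+d\,q^5-\tfrac12D^3W_1(q)(\eps,\eps)+O\big(|\eps|_\alpha^3+d|\eps|_\alpha+e^{-cR}\big),
\end{equation}
with the error measured in $L^2$. Thus $\langle q,Y_0\rangle=O(|\eps|_\alpha+d+e^{-cR})$. Put
\[
\mathcal R=\eta\,\big(|\eps|_\alpha^2+d+R^{-1}\big).
\]
Each of $|\eps|_\alpha^3$, $d|\eps|_\alpha$, $R^{-3/4}(|\eps|_\alpha+d)$ and $e^{-cR}$ is $O(\mathcal R)$.

Given a field $X$, we make it tangent by setting $\widehat X=X-q\langle X,u\rangle/\langle q,u\rangle$. Then
\[
\langle\widehat X,DH\rangle=\langle X,Y_0\rangle-\frac{\langle X,u\rangle\langle q,Y_0\rangle}{\langle q,u\rangle}.
\]
For the fields used below, $|\widehat X|_1\le C|X|_1$. Also $\tr D\widehat X=\tr DX+O(1)$, because the correction has rank one.

\emph{Fluctuations.} Let $X=KT\eps$, where $T:H^\alpha\to H^{-\alpha}$ is bounded uniformly in $R$. Since $Kq=0$, we have $\langle X,u\rangle=O(|\eps|_\alpha^2)$. Since $K\LL\Pi=\Pi$, we have
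\[
\langle X,\LL\eps\rangle=\langle T\eps,\eps\rangle+O\big(|\eps|_\alpha\|(1-\Pi)\eps\|_2\big).
\]
By \eqref{taylor},
\begin{equation}\label{fluct}
\langle\widehat X,DH\rangle=\langle T\eps,\eps\rangle+O(\mathcal R),\qquad \tr D\widehat X=\tr(KT)+O(1),\qquad|\widehat X|_1\le C|\eps|_\alpha .
\end{equation}
Take $T=(1+A)^\alpha$. Lemma \ref{ibp} and \eqref{trace} give
\[
\EE|\eps|_\alpha^2\le C\EE\mathcal R+CR^{-1}+CR^{-1}\big(\I\,\EE|\eps|_\alpha^2\big)^{1/2}.
\]
For small $\eta$, this implies
\begin{equation}\label{size}
\EE|\eps|_\alpha^2\le C\big(d+R^{-1}+R^{-2}\I\big).
\end{equation}

\emph{Dilation.} Let $X=\Lambda q$. Then $|\langle X,u\rangle|\le R^{-3/4}$. As $\LL\Lambda q=-2q+O(e^{-cR})$, equation \eqref{mass} gives $\langle X,\LL\eps\rangle=\|\eps\|_2^2+O(e^{-cR})$. Moreover $c_1:=\langle\Lambda q,q^5\rangle=\frac13\int q^6\ge c$. By \eqref{taylor},
\begin{equation}\label{dil}
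\langle\widehat X,DH\rangle=\langle(1-T_1)\eps,\eps\rangle+c_1d+O(\mathcal R).
\end{equation}
Here $T_1$ comes from the quadratic term in \eqref{taylor}. It is multiplication by a symmetric $2\times2$ matrix function of size $O(q^3|\Lambda q|)$. Since $0\le K\le CG$ and the kernel of $G$ is bounded,
\[
|\tr(KT_1)|\le C\tr\big(G^{1/2}|T_1|G^{1/2}\big)\le C\int q^3|\Lambda q|\dd y\le C .
\]

\emph{The combined field.} Take $X=\Lambda q-K(1-T_1)\eps$. The quadratic terms in \eqref{fluct} and \eqref{dil} cancel. Using \eqref{trK}, we obtain
\[
\langle\widehat X,DH\rangle-b^{-1}\tr D\widehat X=c_1d+b^{-1}\big(\tr K+O(1)\big)+O(\mathcal R)\ge c(d+R^{-1})-C\mathcal R .
\]
Since $|\widehat X|_1\le C$, Lemma \ref{ibp} and \eqref{size} give
\[
c(d+R^{-1})\le CR^{-1}\I^{1/2}+C\eta\big(d+R^{-1}+R^{-2}\I\big).
\]
For small $\eta$ this forces $\I\ge c'>0$, which is the first claim. If $d=0$, then \eqref{locent} and \eqref{size} give $\Ent(f^2)\le C\I+CR\le CR\,\I$.
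\end{proof}

\section{Exponential relaxation in the canonical ensemble}

We now prove the positive parts of Theorem \ref{CAN}. In sums, $R$ runs over the powers of $2$, and $\chi_R=\chi(\varrho/R)$. On scale $R$, the function $\chi_R$ is uniformly Lipschitz in $|\cdot|_\alpha$, so $\Gamma_{1/2}(\chi_R)\le C$. When $Z<\infty$, normalizing $\gamma$ changes $\Ent(f^2)/\int f^2$ only by $\log Z$. This does not affect the validity of \eqref{defect}.

\subsection{The subcritical case}

\begin{lm}\label{sub}
Suppose that $Z<\infty$. Then $\gamma/Z$ has property {\rm (I)} for $\E_{1/2}$. If moreover $p<6$ or $\lambda<1$, it satisfies $({\rm LS}_{1/2})$.
\end{lm}

\begin{proof}
Use the coordinates of Section 5.1, and condition $\nu^M$ on $|a|\ge\delta$, that is, on $N(\psi)\le n-\delta^2$. Up to a bounded factor depending on $z$, the law of $\psi$ is a Gaussian conditioned on a convex set. Thus the law of $(\psi,\arg a)$ satisfies a Poincar\'e inequality for the $H^1$ metric, uniformly in $M$. On this set, the map $(\psi,\arg a)\mapsto\phi$ is Lipschitz for that metric. Letting $M\to\infty$ and using $\nu\le\gamma$, we get
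\[
\Var_{\nu(\,\cdot\,\mid\,|a|\ge\delta)}(f)\le C_\delta\,\E_{1/2}(f).
\]
The sets $\{|a|\ge\delta\}$ increase to a set of full measure. So if $\E_{1/2}(f_k)\to0$, there are constants $c_k$ such that $f_k-c_k\to0$ in $\nu$-measure, and hence in $\gamma$-measure. This gives (I).

Let $p<6$ or $\lambda<1$. Apply Lemma \ref{away} to $\chi_Rf$ for large $R$, and \eqref{locent} with $q=0$ for the finitely many other $R$. By \eqref{ims}, $\Ent(f^2)\le C\E_{1/2}(f)+C\int f^2\dd\gamma$. Lemma \ref{tight} completes the proof.
\end{proof}

\subsection{Localization along the soliton manifold}

Let $p=6$ and let $R$ be large. On scale $R$, $\|A^{\alpha/2}q_\tau\|_2$ is comparable to $(\tau/R)^\alpha$. So the points of $\M$ within a small fixed distance of $\Sigma_R$ have $\tau$ comparable to $R$. In that range, parametrize $\M$ by $(\log\tau,Rx_0,\theta)$. The following statements hold uniformly in $R$. The derivatives of the parametrization are bounded in $H^1$. Their Gram matrix is positive definite. Two points are close in $L^2$ only if their parameters are close.

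By the implicit function theorem, the $L^2$-nearest point $\mathfrak q(u)\in\M$ is well defined for $u$ near $\Sigma_R$ with $\dist(u,\M)$ below a fixed constant. It is a $C^1$ function of $u$ with bounded derivative. The vector $u-\mathfrak q(u)$ is orthogonal to $\M$, and $|u-\mathfrak q(u)|_\alpha\le C\dist(u,\M)$.

Fix $\eta_1$ much smaller than the number $\eta$ of Lemma \ref{near}. Let $\vartheta(u)$ be a smooth function of $|u-\mathfrak q(u)|_\alpha$ that equals $\pi/2$ below $\eta_1$ and $0$ above $2\eta_1$. Extend it by $0$ where $\mathfrak q$ is undefined. Let $(g_i)$ be a partition of unity in the three parameters, with bounded overlap, mesh $\eta_1R^{-3/4}$ and gradients $O(R^{3/4})$. Put
\[
\xi_R=\chi_R\cos\vartheta,\qquad \xi_{R,i}=\chi_R\,g_i(\mathfrak q(u))\sin\vartheta .
\]
Then $\chi_R^2=\xi_R^2+\sum_i\xi_{R,i}^2$, and
\begin{equation}\label{cut}
\Gamma_{1/2}(\xi_R)\le C,\qquad \sum_i\Gamma^R(\xi_{R,i})\le CR^{-2}R^{3/2}=CR^{-1/2}.
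\end{equation}

Lemma \ref{away} applies to $\xi_Rf$. On the support of $\xi_{R,i}$, the point $\mathfrak q(u)$ is within $C\eta_1R^{-3/4}$ of a fixed point $q^i\in\M$. So the components of $u-q^i$ tangent to $\M$ at $q^i$ are $O(\eta_1R^{-3/4})$. At $q_\tau$, the tangent space is spanned by $q_\tau'$, $iq_\tau$ and $\Lambda q_\tau$, up to exponentially small errors. Hence the support of $\xi_{R,i}$ lies in a translated and phase-rotated copy of $\U_\tau$, with $\tau$ comparable to $R$. These symmetries preserve $\gamma$ and $\I_\tau$, and $\I_\tau$ is comparable to $\I_R$. Thus Lemma \ref{near} applies to $\xi_{R,i}f$.

Combining the two lemmas with \eqref{ims}, \eqref{comp} and \eqref{cut}, we obtain, for large $R$,
\begin{align}
\int\chi_R^2f^2\dd\gamma&\le C\int_{\Sigma_R}\big(\Gamma^R(f)+R^{-1/2}f^2\big)\dd\gamma&&(0\le\lambda\le1),\label{shell}\\
\Ent(\chi_R^2f^2)&\le C\int_{\Sigma_R}\big(\Gamma_{1/4}(f)+R^{1/2}f^2\big)\dd\gamma&&(\lambda=1).\label{shellent}
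\end{align}
Summing \eqref{shell} gives $\int f^2\dd\gamma\le C\E_{1/2}(f)+C\int\varrho^{-1/2}f^2\dd\gamma$. If $Z<\infty$, we may absorb the part of the last integral where $\varrho$ is large:
\begin{equation}\label{core}
\int f^2\dd\gamma\le C\E_{1/2}(f)+C\int_{\{\varrho\le R_1\}}f^2\dd\gamma .
\end{equation}
Here $C$ and $R_1$ do not depend on $\lambda\in[0,1]$.

\subsection{Existence of the measures}

\begin{lm}\label{exist}
We have $Z<\infty$ if $p<6$, or if $p=6$ and $\lambda\le1$.
\end{lm}

\begin{proof}
We first show that if $Z<\infty$ and $({\rm LS}_{1/2})$ holds, then
\begin{equation}\label{open}
\int e^{c\|\phi\|_6^6}\dd\gamma<\infty\quad\text{for some }c>0 .
\end{equation}
In the original variables, let $F(\phi)=\inf\{|v|_1:|\phi-v|_\alpha\le1\}$. This is finite on $H^\alpha$. The functions $F\circ P_M$ are $1$-Lipschitz for $|\cdot|_1$. They are at most $F$, so their medians are bounded. By Herbst's bound, $\int e^{c(F\circ P_M)^2}\dd\gamma$ is bounded uniformly in $M$ for some $c>0$. For $N(\phi)\le n$, inequality \eqref{sob} and the Gagliardo--Nirenberg inequality $\|v\|_6^6\le C\|v\|_2^4|v|_1^2$ give $\|\phi\|_6^6\le C(1+F(\phi)^2)$. Applying this to $P_M\phi$ and using Fatou's lemma, we get \eqref{open}.

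For $\lambda=0$ we have $Z=1$. So \eqref{open} holds for $\nu$, by Lemma \ref{sub}, and this settles the case $p<6$.

For $p=6$, the set of $\lambda\in[0,1]$ with $Z<\infty$ is an interval containing $0$. On this interval, \eqref{core} with $f=1$ gives $Z\le C\gamma(\varrho\le R_1)\le C'$, uniformly in $\lambda$. By monotone convergence the interval is closed. If its right endpoint were less than $1$, then Lemma \ref{sub} and \eqref{open} would allow us to extend it.
\end{proof}

Lemmas \ref{sub} and \ref{exist} prove part (i) of Theorem \ref{CAN}.

\subsection{The critical mass}

Let $p=6$ and $\lambda=1$. Let $\xi$ be a smooth compactly supported function of $\varrho$, with $0\le\xi\le1$, that equals $1$ for $\varrho\le R_1$. The first bound in \eqref{defect} follows from \eqref{core}. The second follows from \eqref{locent} with $R=1$ and $q=0$. Lemmas \ref{tight} and \ref{sub} give $({\rm P}_{1/2})$.

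Next, multiply \eqref{shell} by $\min(R,T)$, sum over $R$, and use $R\,\Gamma^R\le\Gamma_{1/4}$. With $C$ independent of $T\ge1$, this gives
\[
\int\min(\varrho,T)f^2\dd\gamma\le C\E_{1/4}(f)+C\int\varrho^{-1/2}\min(\varrho,T)f^2\dd\gamma .
\]
Absorbing the region of large $\varrho$ and letting $T\to\infty$, we find
\[
\int\varrho f^2\dd\gamma\le C\E_{1/4}(f)+C\int f^2\dd\gamma .
\]
Now sum \eqref{shellent}, using \eqref{ims}, and use \eqref{locent} for the finitely many small $R$. The result is
\[
\Ent(f^2)\le C\E_{1/4}(f)+C\int\varrho^{1/2}f^2\dd\gamma\le C\E_{1/4}(f)+C\int f^2\dd\gamma .
\]
Property (I) holds for $\E_{1/4}$, since $\E_{1/4}\ge\E_{1/2}$. Lemma \ref{tight} gives $({\rm LS}_{1/4})$.

\section{Optimality of the conditions}

\emph{There is no gap for $s>1/2$.} Let $f_k=k\,\Re\phi_k$, where $\phi_k$ is the $k$th Fourier coefficient. Then $\E_s(f_k)=O(k^{2-4s})\to0$. Each of our Gibbs measures is even, so $f_k$ is symmetrically distributed. For each of them, the law of the non-zero modes is absolutely continuous with respect to a Gaussian measure under which the $f_k$ have uniformly bounded densities. Hence there is $\delta>0$ such that $|f_k|\ge\delta$ with probability at least $1/2$, for all $k\ge1$. The variance of $\tanh f_k$ therefore stays away from zero, and $({\rm P}_s)$ fails.

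\medskip
\emph{At the critical mass, $({\rm LS}_s)$ fails for $s>1/4$.} We may assume that $s\le1/2$. In the original variables, put $F_R(\phi)=R^{-2}\langle\phi,Aq_R\rangle$. This function is odd, and
\[
\Gamma_s(F_R)\le R^{-4}\|A^{1-s}q_R\|_2^2\le CR^{-4s}.
\]
On the event in \eqref{lower} we have $F_R\ge\frac12\|Q'\|_2^2$ for large $R$. If $({\rm LS}_s)$ held, then Herbst's bound, applied to $F_R\circ P_M$ with $M\to\infty$, would give $e^{-CR}\le Ce^{-cR^{4s}}$ for all large $R$. This is false when $4s>1$. The argument covers both $\gamma_n$ and $\gamma_{\le n}$, and completes the proof of Theorem \ref{CAN}.

\medskip
\emph{The measure $\widetilde\gamma$ does not exist for $r<r_p$.} Shift $\mu_\beta$ by $v\in H^1$. The Cameron--Martin formula, Jensen's inequality and the convexity of $W$ give
\[
\log\int e^{\beta W-\beta\kappa N^r}\dd\mu_\beta\ge-\beta H(v)-C\big(1+N(v)+N(v)^r\big).
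\]
Choose $g\in C_c^\infty(\R)$ of negative energy, and let $v(x)=\tau^{2/(p-2)}g(\tau x)$. Then
\[
H(v)=-c\,\tau^{(p+2)/(p-2)},\qquad N(v)=C\tau^{(6-p)/(p-2)} .
\]
Since $\max(1,r)<r_p$, the lower bound tends to infinity with $\tau$. This completes the proof of Theorem \ref{GC}.

\end{document}
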